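\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\bP}{\mathbb P}
\newcommand{\HH}{\mathcal H}
\newcommand{\PP}{\mathcal P}
\newcommand{\II}{\mathcal I}
\newcommand{\QQ}{\mathcal Q}
\newcommand{\GG}{\mathcal G}
\newcommand{\BB}{\mathcal B}
\newcommand{\WW}{\mathcal W}
\newcommand{\ep}{\epsilon}
\newcommand{\dd}{\mathrm d}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Cov}{Cov}

\title{On support sets of critical Gaussian multiplicative chaos}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

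\begin{abstract}
We determine all gauge functions for which a critical Gaussian multiplicative chaos is carried by a set of zero Hausdorff measure, and we do the same for packing measures. The results hold in every dimension and for every covariance that is logarithmic up to a bounded error. No regularity is asked of the gauge, and a single event of full probability serves all gauges. This extends the dichotomy of Biskup, Gufler and Louidor for the critical Liouville Quantum Gravity and proves the Gaussian case of their universality conjecture. The main tool is a coupling, valid for almost every fixed sample of the chaos, between the masses of small balls and the running maximum of a Brownian motion.
\end{abstract}

\maketitle

\section{Introduction and results}

Critical Gaussian multiplicative chaos is the random measure behind the symbol
\begin{equation}
e^{\beta h(x)}\,\dd x,\qquad \beta:=\sqrt{2d},
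\end{equation}
where $h$ is a Gaussian field in $d$ dimensions with covariance $\log(1/|x-y|)+g(x,y)$. Kahane's theory \cite{Kahane} covers smaller values of $\beta$. The critical measure was constructed by Duplantier, Rhodes, Sheffield and Vargas \cite{DRSV1,DRSV2}, and its uniqueness was addressed by Junnila and Saksman \cite{JS}. Junnila, Saksman and Webb \cite{JSW} extended the construction to all $g\in H^s_{\rm loc}$ with $s>d$; see also Lacoin \cite{Lacoin1}. When $h$ is the planar Gaussian Free Field, the measure is called the critical Liouville Quantum Gravity (cLQG).

We ask how small a carrier (a Borel set of full mass) can be. Barral, Kupiainen, Nikula, Saksman and Webb \cite{BKNSW} found carriers of Hausdorff dimension zero for an exactly scale-invariant field on the line. For critical Mandelbrot cascades, Buraczewski, Dyszewski and Kolesko \cite{BDK} obtained an integral test for the upper envelope of the masses of balls around a typical point, and a law of the iterated logarithm for the lower envelope. The masses of the heaviest balls, a complementary question, are studied by Wong \cite{Wong}.

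The closest earlier work is that of Biskup, Gufler and Louidor \cite{BGL}. They consider the cLQG and a fixed gauge of the form
\begin{equation}\label{e:BGL}
\phi(r)=\int_{\log(1/r)}^\infty e^{-\gamma(t)}\dd t,\qquad \gamma(t)=\sqrt{1+t}\,\psi(t),\qquad \psi\text{ decreasing},
\end{equation}
and prove that a carrier of zero $\phi$-Hausdorff measure exists exactly when $\int^\infty\psi(t)t^{-1}\dd t=\infty$. They conjecture that this persists for other log-correlated fields. Our aim is to remove the restrictions on both the field and the gauge.

\subsection{Main results}
Let $S$ be a compact metric space with a Borel measure $\lambda$ such that, for some $d>0$ and $C_0<\infty$,
\begin{equation}\label{e:regular}
C_0^{-1}r^d\le\lambda(B(x,r))\le C_0r^d,\qquad x\in S,\ 0<r\le1.
\end{equation}
Balls are closed unless stated otherwise. The reader may think of a cube in $\R^d$. Put $L(x,z):=\log^+(1/\dist(x,z))$ and $\beta:=\sqrt{2d}$.

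\begin{definition}\label{d:chaos}
Let $T_N\to\infty$ and let $h^N$ be jointly measurable Gaussian fields on $S$ with
\begin{equation}\label{e:cov}
|\E h^N(x)|\le C_0,\qquad \bigl|\Cov(h^N(x),h^N(z))-T_N\wedge L(x,z)\bigr|\le C_0
\end{equation}
for all $N,x,z$. A \emph{critical chaos} on $S$ is any subsequential limit in law, for the weak topology, of
\begin{equation}
Z_N(\dd x):=\sqrt{T_N}\,e^{\beta h^N(x)-dT_N}\lambda(\dd x).
\end{equation}
A critical chaos on an open set $D\subseteq\R^d$ is defined in the same way, using Lebesgue measure and the vague topology, with \eqref{e:cov} required on each compact subset of $D$ for a constant depending on that subset.
\end{definition}

Mollifications at scale $e^{-T_N}$ satisfy \eqref{e:cov} whenever $g$ is locally bounded, and the bounded mean accommodates the usual normalization by the variance. So the measures of \cite{DRSV2,JSW,Lacoin1} are covered. The cLQG is the case $d=2$, $T_N=\log N$, with $h^N(x)$ equal to $\sqrt{\pi/2}$ times the Discrete Gaussian Free Field at $\lfloor Nx\rfloor$. Indeed, $Z_N$ is then the measure in \cite[Eq.~(3.2)]{BGL} with each atom spread over a lattice cell.

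A \emph{gauge} is a non-decreasing function $\phi\colon[0,\infty)\to[0,\infty)$, positive on $(0,\infty)$, with $\phi(0+)=0$. The Hausdorff measure $\HH^\phi(A)$ is the limit as $\delta\downarrow0$ of $\inf\sum_i\phi(\diam O_i)$, over countable covers of $A$ by open sets of diameter at most $\delta$. Set
\begin{equation}
\Gamma_\phi(t):=\log\frac1{\phi(e^{-t})},\qquad \II_\phi:=\int_1^\infty\frac{\Gamma_\phi(t)^+}{t^{3/2}}\,\dd t .
\end{equation}

\begin{theorem}[Hausdorff measure of carriers]\label{t:H}
Let $Z$ be a critical chaos. For almost every sample of $Z$, the following holds for all gauges $\phi$ simultaneously:
\begin{enumerate}
\item If $\II_\phi<\infty$, then every Borel set $A$ with $Z(A)>0$ has $\HH^\phi(A)=\infty$.
\item If $\II_\phi=\infty$, then $Z$ has a carrier $A$ with $\HH^\phi(A)=0$.
\end{enumerate}
\end{theorem}

For packing measures, let $\PP_0^\phi(A)$ be the limit as $\delta\downarrow0$ of $\sup\sum_i\phi(2r_i)$, over disjoint balls $B(x_i,r_i)$ with $x_i\in A$ and $r_i\le\delta$. Let $\PP^\phi(A)$ be the infimum of $\sum_j\PP^\phi_0(A_j)$ over countable covers of $A$. Call $\phi$ \emph{upper} if a standard Brownian motion $W$ a.s.\ satisfies $\beta W_t\le\Gamma_\phi(t)$ for all large $t$. When $\Gamma_\phi(t)=\beta\sqrt t\,f(t)$ with $f$ eventually non-decreasing, Kolmogorov's test identifies this with $\int^\infty t^{-1}f(t)e^{-f(t)^2/2}\dd t<\infty$.

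\begin{theorem}[Packing measure of carriers]\label{t:P}
Let $Z$ be a critical chaos. For almost every sample of $Z$, the following holds for all gauges $\phi$ simultaneously:
\begin{enumerate}
\item If $\phi$ is not upper, then every Borel set $A$ with $Z(A)>0$ has $\PP^\phi(A)=\infty$.
\item If $\phi$ is upper, then $Z$ has a carrier $A$ with $\PP^\phi(A)=0$.
\end{enumerate}
\end{theorem}

For example, write $t=\log(1/r)$. The gauge $\exp\{-\sqrt t/(\log t)^\theta\}$ admits a Hausdorff-null carrier if and only if $\theta\le1$. The gauge $\exp\{-\beta\sqrt{t\,(2\log\log t+\theta\log\log\log t)}\}$ admits a packing-null carrier if and only if $\theta>3$. In particular, some carrier has packing dimension zero.

Since the null set in these theorems does not depend on $\phi$, there is no exact gauge, even among gauges chosen after seeing the sample:

\begin{corollary}\label{c:exact}
Almost surely on $\{Z\ne0\}$, there is no gauge $\phi$ and Borel set $A$ for which the restriction of $\HH^\phi$ or $\PP^\phi$ to $A$ is $\sigma$-finite and equivalent to $Z$.
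\end{corollary}

\subsection{Comments and extensions}\ 

\smallskip\noindent
\textsl{Relation to \cite{BGL}.} For $\phi$ as in \eqref{e:BGL}, integrating over $[t,t+1]$ gives $\Gamma_\phi(t)\le\sqrt{2+t}\,\psi(t)$. Suppose that $\gamma(t)\ge t^\eta$ for large $t$ and some $\eta>0$, as is assumed in \cite[Proposition~2.3]{BGL}. Splitting the integral at $t^{2/\eta}$ gives $\Gamma_\phi(t)\ge\sqrt t\,\psi(t^{2/\eta})-O(\log t)$. Hence $\II_\phi$ and $\int^\infty\psi(t)t^{-1}\dd t$ converge together, and Theorem~\ref{t:H} returns their dichotomy.

The statement of \cite[Theorem~1.1]{BGL} asks only that $\gamma(t)\to\infty$, but this does not suffice for its second part. Take $t_1$ large, $\ep_n:=t_n^{-1/2}(\log t_n)^2$, $t_{n+1}:=e^{1/\ep_n}$, and $\psi:=\ep_n$ on $[t_n,t_{n+1})$; the jumps can be smoothed. Then $\gamma(t)\ge(\log t)^2$ and $\int^\infty\psi(t)t^{-1}\dd t=\infty$. On the other hand, $\Gamma_\phi$ is monotone, so $\Gamma_\phi(t)\le2\min\{\ep_n\sqrt t,\ep_n^{-2}\}$ on $[t_n,t_{n+1})$. This interval contributes $O(\ep_n\log(1/\ep_n))$ to $\II_\phi$, and so $\II_\phi<\infty$.

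\smallskip\noindent
\textsl{Scope.} The sequence $Z_N$ is always tight, by Lemmas~\ref{l:good} and~\ref{l:word}. We do not need its limit point to be unique or non-zero. In $\R^d$, Kahane's convexity inequality against a $\star$-scale invariant field shows that all limit points are a.s.\ non-zero. Our proofs use Gaussianity, so we do not treat the local time of a random walk on a tree, for which \cite{BGL} predicts the same dichotomy.

\subsection{Main steps and outline}
Everything follows from Proposition~\ref{p:key}: for almost every fixed sample of $Z$, the logarithm of the mass of a small ball around a typical point can be coupled with $-\beta$ times a Brownian maximum. The link between such masses and the 3-dimensional Bessel process is known from \cite{DRSV1,RV,BDK,BGL}. We have to establish it without any Markov property or martingale, and conditionally on $Z$. (For branching random walk, Madaule \cite{Madaule} proved a conditional limit theorem for the rescaled path of a typical particle. It holds in probability and does not yield integral tests.)

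Two observations make this possible. First, if the field is inspected only at the scales $e^{-k^4}$, the bounded error in \eqref{e:cov} is so small against the variances of the increments that their density is dominated by that of a Gaussian random walk. Second, after rounding to integers, the first $k$ increments have entropy $k^{1+o(1)}$, while the mass at scale $e^{-k^4}$ is shared among $\exp\{k^{2+o(1)}\}$ cubes. A second moment estimate then shows that, \emph{for a fixed sample}, the law of the whole sequence of rounded increments is absolutely continuous with respect to its Bessel counterpart. The truncation by a repulsive barrier in that estimate is of the kind used by Lacoin \cite{Lacoin2}.

Section~\ref{s:2} derives the main results from Proposition~\ref{p:key}. Section~\ref{s:3} sets up the random walk and states three technical lemmas. These are used in Section~\ref{s:4} to prove the proposition, and are proved in Section~\ref{s:5}.

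\section{Reduction to a key proposition}\label{s:2}

\subsection{Key proposition}
Throughout, $W$ is a standard Brownian motion and $M_t:=\max_{s\le t}W_s$.

\begin{proposition}[Key proposition]\label{p:key}
Almost every sample of a critical chaos $Z$ has the following property. For every probability measure $\nu\ll Z$, a point $X$ with law $\nu$ can be coupled with $W$ so that, almost surely,
\begin{equation}\label{e:key}
\log Z\bigl(B(X,e^{-t})\bigr)=-\beta M_t+O(t^{2/5}),\qquad t\to\infty.
\end{equation}
\end{proposition}

We do not claim that $2/5$ is optimal; any exponent below $1/2$ would serve our purpose.

It is enough to treat compact $S$. Indeed, let $Z$ be a critical chaos on an open set $D$ and let $S\subset D$ be a closed cube. Along a subsequence, the restrictions of $Z_N$ to $S$ converge jointly with $Z_N$, and their limit is a critical chaos on $S$ that agrees with $Z$ in the interior of $S$. Countably many such interiors cover $D$. The conclusions patch together by taking unions of carriers and mixtures of couplings.

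\subsection{Proof of main results from Proposition~\ref{p:key}}
We need a version of Hirsch's test \cite{Hirsch} that does not require $f(t)/\sqrt t$ to be monotone.

\begin{lemma}\label{l:hirsch}
Let $f\colon[1,\infty)\to\R$ be measurable and locally bounded, and set $I:=\int_1^\infty f(t)^+t^{-3/2}\dd t$. If $I<\infty$ and $f$ is non-decreasing, then a.s.\ $M_t>f(t)$ for all large $t$. If $I=\infty$, then a.s.\ $M_t\le f(t)$ for arbitrarily large $t$.
\end{lemma}

\begin{proof}
In the first case $P(M_{2^n}\le f(2^{n+1}))\le 2^{-n/2}f(2^{n+1})^+$ is summable, and the Borel--Cantelli lemma applies. For the second case, recall that the levels $a$ and lengths $t$ of the intervals on which $M$ is constant form a Poisson process with intensity $(2\pi)^{-1/2}t^{-3/2}\dd a\,\dd t$. Each such pair satisfies $M_t\le a$. For every $n$, the region $\{0\le a\le f(t),\,t\ge n\}$ has infinite intensity, so it a.s.\ contains a point.
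\end{proof}

From now until the end of this section, fix a non-zero sample of $Z$ with the property in Proposition~\ref{p:key}.

\begin{lemma}\label{l:dens}
For every gauge $\phi$ and every $c>0$, at $Z$-a.e.\ $x$,
\[
\limsup_{r\downarrow0}\frac{Z(B(x,r))}{\phi(cr)}=\begin{cases}0,&\II_\phi<\infty,\\ \infty,&\II_\phi=\infty,\end{cases}
\qquad
\liminf_{r\downarrow0}\frac{Z(B(x,r))}{\phi(cr)}=\begin{cases}\infty,&\phi\text{ upper},\\0,&\text{otherwise}.\end{cases}
\]
\end{lemma}

\begin{proof}
Both limits are Borel functions of $x$, because $r$ may be restricted to the rationals and the discontinuities of $\phi(c\,\cdot)$. Take $\nu:=Z/Z(S)$ and $b:=-\log c$. By \eqref{e:key}, the logarithm of the ratio at $x=X$ and $r=e^{-t}$ equals
\begin{equation}\label{e:ratio}
\Gamma_\phi(t+b)-\beta M_t+O(t^{2/5}).
\end{equation}
Shifting $\Gamma_\phi$ or adding $\pm t^{9/20}$ to it does not affect the convergence of $\II_\phi$. The first claim thus follows from Lemma~\ref{l:hirsch} with $\beta f(t):=\Gamma_\phi(t+b)\pm t^{9/20}$, using the plus sign when $\II_\phi<\infty$ and the minus sign otherwise.

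Let $q(b,\theta)$ be the probability that $\beta W_t\le\Gamma_\phi(t+b)+\theta t^{9/20}$ for all large $t$. This is a tail event, so $q\in\{0,1\}$. The Cameron--Martin theorem shows that $q$ does not depend on $\theta$. It is non-decreasing in $b$. Also $q(b,0)\le q(b-a,1)$ for $a>0$, because $W_{a+\cdot}-W_a$ is a Brownian motion. Hence $q$ is constant.

If $\phi$ is not upper, then $q(b,1)=0$ and \eqref{e:ratio} has lower limit $-\infty$. If $\phi$ is upper, then $q(b,-1)=1$. Let $\tau_t\le t$ be a time at which $M_t$ is attained. Since $M_t\ge t^{0.49}$ and $W_t\le t^{0.51}$ eventually, we have $\tau_t\ge t^{0.96}$ eventually. Then
\[
\beta M_t\le\Gamma_\phi(\tau_t+b)-\tau_t^{9/20}\le\Gamma_\phi(t+b)-t^{0.43},
\]
and \eqref{e:ratio} tends to $+\infty$.
\end{proof}

What remains are the density arguments of Rogers and Taylor \cite{RT} and Taylor and Tricot \cite{TT}. We include them because $\phi$ need not be doubling.

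\begin{proof}[Proof of Theorem~\ref{t:H}]
Let $\eta>0$. Suppose $\II_\phi<\infty$ and let $A_\delta$ be the set of $x\in A$ with $Z(B(x,r))\le\eta\phi(r)$ for all $r\le\delta$. By Lemma~\ref{l:dens}, $Z(A_\delta)\uparrow Z(A)$ as $\delta\downarrow0$. Any set $O$ of diameter at most $\delta$ that meets $A_\delta$ has $Z(O)\le\eta\phi(\diam O)$. Hence $\HH^\phi(A)\ge Z(A)/\eta$, which gives (1).

Suppose $\II_\phi=\infty$ and let $A$ be the carrier on which $\limsup_{r\downarrow0}Z(B(x,r))/\phi(12r)=\infty$. The $5r$-covering lemma gives disjoint balls $B(x_i,r_i)$, with $r_i\le\delta$ and $\phi(12r_i)\le\eta Z(B(x_i,r_i))$, such that the concentric open balls of radii $6r_i$ cover $A$. Hence $\HH^\phi(A)\le\eta Z(S)$, which gives (2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:P}]
Suppose $\phi$ is not upper and let $A'$ be the carrier on which $\liminf_{r\downarrow0}Z(B(x,5r))/\phi(2r)=0$. For $F\subseteq A'$ and $\eta,\delta>0$, the covering lemma gives disjoint balls centered in $F$, with radii $r_i\le\delta$, such that the outer measure of $F$ is at most $\sum_iZ(B(x_i,5r_i))\le\eta\sum_i\phi(2r_i)$. So $\PP_0^\phi(F)=\infty$ whenever $F$ has positive outer measure. If $Z(A)>0$, some member of any countable cover of $A$ contains such an $F$. This gives (1).

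If $\phi$ is upper, Egorov's theorem provides a carrier $\bigcup_jA_j$ such that $\phi(2r)/Z(B(x,r))\to0$ uniformly on each $A_j$. Summing over disjoint balls gives $\PP_0^\phi(A_j)=0$, and (2) follows.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:exact}]
In case (1) of either theorem, no carrier has $\sigma$-finite measure. In case (2), $Z$ is singular with respect to the measure in question.
\end{proof}

\section{Random walk representation}\label{s:3}

Unless marked by a subscript, the constants $c$, $C$ and the terms $O(1)$ in this section and in Section~\ref{s:5} depend only on $S$, $\lambda$, $d$ and $C_0$. We abbreviate $h:=h^N$ and $T:=T_N$.

\subsection{Averages over cubes}
By \cite[Theorem~2.1]{KRS} there are nested Borel partitions $\QQ_1,\QQ_2,\dots$ of $S$ such that every $Q\in\QQ_t$ contains a ball of radius $ce^{-t}$ and has diameter at most $Ce^{-t}$. (Use their ratio $e^{-2}$ and list each generation twice.) We call the elements cubes. By \eqref{e:regular}, $\lambda(Q)$ is comparable to $e^{-dt}$ and $|\QQ_t|\le Ce^{dt}$.

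For integers $1\le t\le T$, let $h_t(x)$ be the $\lambda$-average of $h$ over the cube $Q_t(x)\in\QQ_t$ containing $x$. Set $h_0:=0$. Then
\begin{equation}\label{e:cov2}
\begin{aligned}
\Cov(h_s(x),h(z))&=s\wedge L(x,z)+O(1),\\
\Cov(h_s(x),h_t(z))&=s\wedge t\wedge L(x,z)+O(1).
\end{aligned}
\end{equation}
Indeed, for every real $t\ge0$ the average of $t\wedge L(\cdot,z)$ over $Q_s(x)$ is $s\wedge t\wedge L(x,z)+O(1)$. This is because $s\wedge t\wedge L(\cdot,z)$ oscillates by $O(1)$ on $Q_s(x)$, while $\int(L(\cdot,z)-s)^+\dd\lambda\le Ce^{-ds}$.

Let $K:=\lfloor T^{1/4}\rfloor$, and for $k\le K$ define
\begin{equation}
Y_t:=\beta t-h_t,\qquad y_k:=Y_{k^4},\qquad \Delta_k:=y_k-y_{k-1},\qquad \xi_k:=\lfloor\Delta_k\rfloor .
\end{equation}
The last three functions are constant on the cubes of $\QQ_{k^4}$. Since $\beta^2=2d$, we get from \eqref{e:cov2} that
\begin{equation}\label{e:first}
\E\sum_{Q\in\QQ_{k^4}}e^{-\beta y_k(Q)}\le C.
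\end{equation}

\subsection{Domination by independent increments}

\begin{lemma}\label{l:dom}
Let $b\ge1$ and let $\ell_i\ge1$ be finitely many numbers with $\sigma:=\sum_i\ell_i^{-1/2}\le1/(2b)$. Let $(U_i)$ be a Gaussian vector with $|EU_i|\le b$ and $|\Cov(U_i,U_j)-\ell_i1_{\{i=j\}}|\le b$. Then the density of $(U_i)$ is at most $C_b$ times that of independent centered Gaussians with variances $\ell_i+\sqrt{\ell_i}$.
\end{lemma}

\begin{proof}
By Cauchy--Schwarz, $b(\sum_i|v_i|)^2\le\frac12\sum_i\sqrt{\ell_i}\,v_i^2$. So the covariance matrix lies, as a quadratic form, between the diagonal matrices with entries $\ell_i\pm\frac12\sqrt{\ell_i}$. Use the lower matrix to bound the determinant and the upper one to bound the exponent. Since
\[
\frac{v_i^2}{\ell_i+\sqrt{\ell_i}}\le\frac{(v_i-EU_i)^2}{\ell_i+\frac12\sqrt{\ell_i}}+\frac{2b^2}{\sqrt{\ell_i}},
\]
the ratio of the two densities is at most $\prod_i(1+3\ell_i^{-1/2})^{1/2}\,e^{b^2\sigma}\le e^{(3/2+b^2)\sigma}$.
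\end{proof}

We apply this with $\ell_k:=k^4-(k-1)^4$, for which $\sum_k\ell_k^{-1/2}<\infty$. The comparison walk and its steps are
\begin{equation}
V_k:=W_{s_k},\quad G_k:=V_k-V_{k-1},\quad\text{where } s_k:=\sum_{j=1}^k\bigl(\ell_j+\sqrt{\ell_j}\bigr)=k^4+O(k^{5/2}).
\end{equation}
Let $R$ be the 3-dimensional Bessel process started at $0$, and let $\pi_m$ be the law of the sequence $(\lfloor R_{s_k}-R_{s_{k-1}}\rfloor)_{k>m}$. For an integer word $v=(v_{m+1},\dots,v_n)$, write $\pi_m(v)$ for the probability that this sequence begins with $v$. It is always positive, and it equals $1$ for the empty word.

\subsection{Good points}
Fix $\ep:=1/100$. Let $\GG_m$ be the set of $x\in S$ such that, for all $k$ with $m\le k\le K$,
\begin{gather}
k^{2-\ep}\le y_k(x)\le k^{2+\ep},\label{e:G1}\\
|Y_t(x)-y_k(x)|\le k^{3/2+\ep}\quad\text{for all integers }t\in[k^4,(k+1)^4\wedge T].\label{e:G2}
\end{gather}
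These sets increase with $m$. Put $k^*:=\lfloor k^{21/20}\rfloor$ and note that
\begin{equation}\label{e:star}
j^{3/2+\ep}\le k^{1.59}\ \text{ for }j\le k^*,\qquad j^{2-\ep}\ge k^{2.08}\ \text{ for }j>k^*.
\end{equation}
The next three lemmas are proved in Section~\ref{s:5}. In them, $m_0$ is a sufficiently large constant.

\begin{lemma}\label{l:good}
For each $\eta>0$, $\ \lim_{m\to\infty}\limsup_{N\to\infty}\bP(Z_N(S\smallsetminus\GG_m)>\eta)=0$.
\end{lemma}

\begin{lemma}\label{l:word}
For $m_0\le m\le n\le K/2$ and every integer word $v=(v_{m+1},\dots,v_n)$,
\[
\E\Bigl[Z_N\bigl(\GG_m\cap\{\xi_k=v_k\text{ for }m<k\le n\}\bigr)^2\Bigr]\le C_m\,\pi_m(v)^2 .
\]
\end{lemma}

\begin{lemma}\label{l:mass}
For $m_0\le m<k$ with $k^*\le K$, and for $0\le a\le k^{2+\ep}$,
\[
\E\sum_{Q\in\QQ_{k^4}}Z_N\Bigl(Q\cap\GG_m\cap\bigl\{\min_{k\le j\le k^*}y_j\ge a\bigr\}\Bigr)^2\le C_m\,e^{-\beta a+k^{8/5}} .
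\]
\end{lemma}

\section{Proof of the key proposition}\label{s:4}

\subsection{Passage to the limit}
A \emph{ray} is a nested sequence of cubes $\omega=(Q_t(\omega))_{t\ge1}$ with $Q_t(\omega)\in\QQ_t$. The rays form a compact space $\Sigma$. We identify a cube with the open and closed set of rays passing through it. The map $\Pi\colon\Sigma\to S$ that sends $\omega$ to the only point of $\bigcap_t\overline{Q_t(\omega)}$ is continuous.

Lift $Z_N$, and its restrictions to the sets $\GG_m$, to $\Sigma$ by the map $x\mapsto(Q_t(x))_{t\ge1}$. Along the subsequence that defines $Z$, these random measures are tight. So is each of the variables $y_k(Q)$ and $\xi_k(Q)$. By passing to a further subsequence and using Skorokhod's representation, we may assume that all of them converge almost surely. Call the limits $\mu$, $\mu_m$, $y_k(Q)$ and $\xi_k(Q)$, and view $y_k$ and $\xi_k$ as functions of the ray. The image of $\mu$ under $\Pi$ has the law of $Z$, and we now denote it by $Z$. The limits have the following properties.

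\begin{enumerate}
\item[(a)] By Lemma~\ref{l:good}, $\mu_m\uparrow\mu$ almost surely.
\item[(b)] For $\mu_m$-a.e.\ ray and all $k\ge m$,
\[
k^{2-\ep}\le y_k\le k^{2+\ep},\qquad |y_{k+1}-y_k|\le k^{3/2+\ep},\qquad |y_{k+1}-y_k-\xi_{k+1}|\le1.
\]
Indeed, a cube that violates one of these in the limit contains no point of $\GG_m$ for large $N$.
\item[(c)] By Fatou's lemma, \eqref{e:first} and the bounds of Lemmas~\ref{l:word} and~\ref{l:mass} remain true, with $\mu_m$ in place of $Z_N(\cdot\cap\GG_m)$ and with ``$>a$'' in place of ``$\ge a$''.
\end{enumerate}

Set $J_k:=\inf_{j\ge k}y_j$. By (b) and \eqref{e:star}, for $\mu_m$-a.e.\ ray and $k\ge m$ this infimum is attained at some $j\le k^*$.

\subsection{Masses of balls}

\begin{lemma}\label{l:balls}
Almost surely, for $\mu$-a.e.\ $\omega$,
\[
\log Z\bigl(B(\Pi\omega,e^{-t})\bigr)=-\beta J_{\lfloor t^{1/4}\rfloor}(\omega)+O(t^{2/5}),\qquad t\to\infty .
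\]
\end{lemma}

\begin{proof}
By (a), it suffices to consider $\mu_m$-a.e.\ $\omega$ for a fixed $m\ge m_0$. Let $\rho_k(\omega):=\mu(Q_{k^4}(\omega))$, which is non-increasing in $k$. We have
\[
\mu\bigl(\rho_k<k^{-2}e^{-\beta y_k}\bigr)\le k^{-2}\sum_{Q\in\QQ_{k^4}}e^{-\beta y_k(Q)},
\]
and the right side is a.s.\ summable by \eqref{e:first}. By Borel--Cantelli, $\rho_k\ge k^{-2}e^{-\beta y_k}$ for all large $k$. Applying this at the index where $J_k$ is attained gives $\rho_k\ge k^{-3}e^{-\beta J_k}$ for all large $k$.

For the converse, take an integer $a\in[0,k^{2+\ep}]$. Let $H:=\{\min_{k\le j\le k^*}y_j>a\}$ and $\theta:=e^{-\beta a+2k^{8/5}}$. At most $\mu(\Sigma)/\theta$ cubes of $\QQ_{k^4}$ have mass above $\theta$. By Cauchy--Schwarz,
\[
\mu_m\bigl(H\cap\{\rho_k>\theta\}\bigr)\le\mu(\Sigma)^{1/2}\Bigl(\theta^{-1}\sum_{Q\in\QQ_{k^4}}\mu_m(Q\cap H)^2\Bigr)^{1/2}.
\]
By (c), the last factor has mean at most $C_me^{-k^{8/5}/2}$, which is summable over $a$ and $k$. Using Borel--Cantelli and then choosing $a:=\lceil J_k\rceil-1$, we get $\rho_k\le e^{-\beta J_k+\beta+2k^{8/5}}$ for all large $k$. Altogether,
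\begin{equation}\label{e:rho}
\log\rho_k=-\beta J_k+O(k^{8/5}).
\end{equation}

It remains to pass from cubes to balls. Call two cubes of $\QQ_{k^4}$ neighbors if their distance is at most $e^{-k^4}$. By \eqref{e:regular}, a cube has at most $C$ neighbors. Moreover, $Z(B(\Pi\omega,e^{-k^4}))$ is at most the total $\mu$-mass of the neighbors of $Q_{k^4}(\omega)$, the cube itself included. So the rays for which it exceeds $k^2\rho_k(\omega)$ have $\mu$-measure at most $Ck^{-2}\mu(\Sigma)$. Borel--Cantelli now shows that, for large $k$ and $k^4\le t<(k+1)^4$,
\[
\rho_{k+2}(\omega)\le Z\bigl(B(\Pi\omega,e^{-t})\bigr)\le k^2\rho_k(\omega),
\]
where the first inequality holds because the ball contains $\overline{Q_{(k+2)^4}(\omega)}$. Since $J_{k+2}-J_k=O(k^{3/2+\ep})$ by (b), the claim follows from \eqref{e:rho}.
\end{proof}

\subsection{Absolute continuity and coupling}

\begin{lemma}\label{l:ac}
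Almost surely, for each $m\ge m_0$, the image of $\mu_m$ under $\omega\mapsto(\xi_k(\omega))_{k>m}$ is absolutely continuous with respect to $\pi_m$.
\end{lemma}

\begin{proof}
Let $f_n$ be the density of the image with respect to $\pi_m$ on the $\sigma$-algebra generated by the coordinates up to $n$. For each realization, $(f_n)$ is a martingale under $\pi_m$, so $\|f_n\|_{L^2(\pi_m)}$ is non-decreasing. By (c),
\[
\E\|f_n\|^2_{L^2(\pi_m)}\le C_m\sum_v\pi_m(v)=C_m.
\]
The martingale is thus a.s.\ bounded in $L^2(\pi_m)$, and its limit is the required density.
\end{proof}

We use two classical facts. The first is Goldstein's theorem (\cite{Goldstein}; see also \cite[Chapter~4]{Thorisson}): two real random sequences whose laws agree on the tail $\sigma$-algebra can be coupled so that they a.s.\ coincide from some random index on. The second is Pitman's theorem \cite{Pitman}: the process $W_t:=2\inf_{s\ge t}R_s-R_t$ is a standard Brownian motion, and its running maximum is $M_t=\inf_{s\ge t}R_s$.

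\begin{proof}[Proof of Proposition~\ref{p:key}]
Fix a realization for which (a), (b) and Lemmas~\ref{l:balls} and~\ref{l:ac} hold. If $\nu$ has density $f$ with respect to $Z$, then it is the image under $\Pi$ of the measure $(f\circ\Pi)\mu$. By (a), the latter is a countable mixture of probability measures, each absolutely continuous with respect to some $\mu_m$. Couplings can be mixed, so it suffices to treat $X=\Pi\omega$ for a random ray $\omega$ whose law is absolutely continuous with respect to one $\mu_m$.

Given $\omega$, sample $R'$ from the law of $R$ conditioned on $\lfloor R_{s_k}-R_{s_{k-1}}\rfloor=\xi_k(\omega)$ for all $k>m$. By Lemma~\ref{l:ac}, this is well defined and the law of $R'$ is absolutely continuous with respect to that of $R$. The tail $\sigma$-algebra of $R$ is trivial, since $R$ is the modulus of a 3-dimensional Brownian motion. So the laws of $(R'_{s_k})$ and $(R_{s_k})$ agree on the tail $\sigma$-algebra. By Goldstein's theorem, we can realize $R$ on an extension of our probability space so that $R_{s_k}=R'_{s_k}$ for all large $k$. By (b), it follows that $R_{s_k}=y_k(\omega)+O(k)$.

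Gaussian tail bounds and Borel--Cantelli show that the oscillation of $R$ on $[s_{j-1},s_{j+1}]$ is a.s.\ $O(j^{3/2+\ep})$. For large $j$ this interval contains $[j^4,(j+1)^4]$. Hence, with $k:=\lfloor t^{1/4}\rfloor$,
\[
\inf_{s\ge t}R_s=\inf_{j\ge k}\bigl(y_j(\omega)+O(j^{3/2+\ep})\bigr)=J_k(\omega)+O(k^{8/5}).
\]
The last step uses (b) and \eqref{e:star}, which show that the indices $j>k^*$ do not contribute for large $k$. Pitman's theorem and Lemma~\ref{l:balls} now give \eqref{e:key}.

Finally, the realizations used above contain a Borel set of full probability in a Polish space. The corresponding measures $Z$ form an analytic set of full probability under the law of $Z$. So the conclusion does not depend on the representation we chose.
\end{proof}

\section{Proofs of technical lemmas}\label{s:5}

We repeatedly use the following fact. Weighting a Gaussian law by $e^U$, for $U$ in the same Gaussian family, preserves all covariances and adds to each variable its covariance with $U$. In each application of Lemma~\ref{l:dom} below, the constant $b$ comes from \eqref{e:cov} and \eqref{e:cov2} and does not depend on $m$ or $N$. We take $m_0$ so large that $2\sum_{j>m_0}\ell_j^{-1/2}\le1/(2b)$.

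\subsection{A ballot estimate}

\begin{lemma}\label{l:ballot}
For $a\ge0$ and $1\le k\le n$, the probability that $V_j-V_k\ge-a$ for all $k\le j\le n$ is at most $C(a+k^2)n^{-2}$. If $n\ge2k$, it is at most $C(a+k^{3/2})n^{-2}$.
\end{lemma}

\begin{proof}
The first bound is trivial for $n<2k$, so it suffices to prove the second. Let $U_j:=a+V_j-V_k$ and $\tau:=\min\{j>k\colon U_j<0\}$. Given $\tau=j$, the mean of $-U_j$ is at most the standard deviation of $G_j$, which is at most $Cj^{3/2}$. Optional stopping gives
\[
E(U_n;\tau>n)\le a+C\,E\bigl((\tau\wedge n)^{3/2}\bigr)\le a+Ck^{3/2}+C\sum_{j=2k}^{n-1}j^{1/2}P(\tau>j).
\]
Both $U_n^+$ and $1_{\{\tau>n\}}$ are non-decreasing functions of the independent steps. By the Harris inequality, the left side is at least $E(U_n^+)P(\tau>n)\ge cn^2P(\tau>n)$ when $n\ge2k$. So $f(n):=n^2P(\tau>n)$ satisfies
\[
f(n)\le C(a+k^{3/2})+C\sum_{j=2k}^{n-1}j^{-3/2}f(j).
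\]
Since $\sum_j j^{-3/2}<\infty$, the discrete Gronwall inequality finishes the proof.
\end{proof}

\subsection{Proof of Lemma~\ref{l:good}}
Fix $n\ge m_0$ and let $\BB:=\{x\colon y_k(x)\ge-k\text{ for }n\le k\le K\}$. By \eqref{e:first} and Markov's inequality, $\bP(\BB\ne S)\le Ce^{-\beta n}$. Let $\bP_x$ be the finite measure $e^{\beta h(x)-dT}\bP$, with integral $\E_x$. We will show that
\begin{equation}\label{e:goal}
\bP_x(x\in\BB\smallsetminus\GG_m)\le C_n\,m^{-\ep}K^{-2},\qquad m\ge4n,\ x\in S .
\end{equation}
As $\sqrt T\le4K^2$, this gives $\E Z_N(\BB\smallsetminus\GG_m)\le C_nm^{-\ep}$. The lemma then follows by letting $m\to\infty$ and then $n\to\infty$.

All functions below are evaluated at $x$. By \eqref{e:cov} and \eqref{e:cov2}, $\bP_x$ has bounded mass. After normalization it makes $(Y_t)$ Gaussian with means $O(1)$ and covariances $s\wedge t+O(1)$. Let $k\ge n$, let $0\le t'\le t\le k^4\wedge T$ be integers, and let $|\theta|\le1$. Weighting further by $e^{\theta(Y_t-Y_{t'})}$ shifts each $\Delta_j$ with $j>k$ by $O(1)$. Lemma~\ref{l:dom} therefore gives, for measurable $F\ge0$,
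\begin{equation}\label{e:one}
\E_x\Bigl[e^{\theta(Y_t-Y_{t'})}F\bigl((\Delta_j+1)_{k<j\le K}\bigr)\Bigr]\le Ce^{\theta^2(t-t')/2}\,E\,F\bigl((G_j)_{k<j\le K}\bigr).
\end{equation}
If $x\in\BB$ and $y_k\le a$, the partial sums of $(\Delta_j+1)_{k<j\le K}$ are at least $-a-k$. So for $a\ge0$ and $n\le k\le K$, Lemma~\ref{l:ballot} yields
\begin{equation}\label{e:one2}
\E_x\bigl[e^{\theta(Y_t-Y_{t'})};\,x\in\BB,\ y_k\le a\bigr]\le Ce^{\theta^2(t-t')/2}(a+k^2)K^{-2}.
\end{equation}
By \eqref{e:one} with $F=1$, this also holds for $k=K+1$ with the condition on $y_k$ omitted. We now examine the three ways in which $x\in\BB$ can fail to be good.

\smallskip\noindent
\textsl{The upper bound in \eqref{e:G1}.} Taking $\theta=k^{-2}$, $t=k^4$ and $t'=0$ in \eqref{e:one2} gives
\[
\bP_x(x\in\BB,\ a-1<y_k\le a)\le Ce^{-a/k^2}(a+k^2)K^{-2}.
\]
Summing over integers $a\ge k^{2+\ep}$ gives at most $Ck^5e^{-k^\ep}K^{-2}$. The sum over $k\ge m$ is at most $Cm^{-\ep}K^{-2}$.

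\smallskip\noindent
\textsl{The bound \eqref{e:G2}.} We may assume that the upper bound in \eqref{e:G1} holds for all indices in $[m,K]$. Apply \eqref{e:one2} with $k+1$ in place of $k$, and with $a=(k+1)^{2+\ep}$, $t'=k^4$ and $\theta=\pm k^{-3/2}$. This bounds the $\bP_x$-measure of a failure at given $k$ and $t$ by $Ck^3e^{-k^\ep}K^{-2}$. There are at most $Ck^3$ values of $t$ for each $k$, so the total is again at most $Cm^{-\ep}K^{-2}$.

\smallskip\noindent
\textsl{The lower bound in \eqref{e:G1}.} Let $m\le k\le K$. Suppose $x\in\BB$ and $y_j<j^{2-\ep}$ for some $j\in[k,2k\wedge K]$. Put $a:=\lceil y_n\rceil\ge-n$ and
\[
U_j:=a+n+\sum_{n<i\le j}(\Delta_i+1),
\]
so that $y_j+j\le U_j\le y_j+j+1$. Then
\begin{equation}\label{e:dip}
\min_{n\le j\le K}U_j\ge0\qquad\text{and}\qquad\min_{k\le j\le2k\wedge K}U_j\le7k^{2-\ep}.
\end{equation}
We claim that for fixed $a$, with $\Delta_i+1$ replaced by $G_i$, the event \eqref{e:dip} has probability at most $C(a+n+n^2)k^{-\ep}K^{-2}$.

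By Lemma~\ref{l:ballot}, the walk $U$ stays non-negative up to $k':=\lfloor k/2\rfloor$ with probability at most $C(a+n+n^2)k^{-2}$. Condition on the walk up to $k'$. If $K\ge4k$, stop at the first $j\in[k,2k]$ with $U_j\le7k^{2-\ep}$. By the second bound of Lemma~\ref{l:ballot}, the walk then stays non-negative up to $K$ with probability at most $Ck^{2-\ep}K^{-2}$. If $K<4k$, note that \eqref{e:dip} forces $\min_{k\le j\le K}U_j\in[0,7k^{2-\ep}]$. This minimum is the sum of $V_k-V_{k'}$, whose density is at most $Ck^{-2}$, and an independent variable. So the conditional probability is at most $Ck^{-\ep}\le Ck^{2-\ep}K^{-2}$. This proves the claim.

Now apply \eqref{e:one} at the index $n$, with $\theta=n^{-2}$, $t=n^4$ and $t'=0$. The failure under consideration has $\bP_x$-measure at most
\[
C\sum_{a\ge-n}e^{-a/n^2}(a+n+n^2)\,k^{-\ep}K^{-2}\le C_nk^{-\ep}K^{-2}.
\]
Summing over $k=m,2m,4m,\dots$ completes the proof of \eqref{e:goal}.\qed

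\subsection{Proofs of Lemmas~\ref{l:word} and~\ref{l:mass}}
Fix $m\ge m_0$ and write $\xi:=(\xi_k)_{m<k\le K}$. For $x\in\GG_m$, the word $\xi(x)$ belongs to the set $\WW$ of integer words $w=(w_k)_{m<k\le K}$ such that
\begin{equation}\label{e:W}
|w_k|\le k^{3/2+\ep}+1,\qquad\sum_{m<j\le k}w_j\ge k^{2-\ep}-m^{2+\ep}-k,\qquad m<k\le K .
\end{equation}
Let $p_k$ be the law of $\lfloor G_k\rfloor$ and put $p(w):=\prod_{m<k\le K}p_k(w_k)$. The first condition in \eqref{e:W} gives
\begin{equation}\label{e:entropy}
p_k(w_k)\ge e^{-Ck^{2\ep}},\qquad w\in\WW .
\end{equation}

\begin{lemma}\label{l:bessel}
Let $m\le n\le K/2$ and $v=(v_{m+1},\dots,v_n)$. If $\WW_v$ denotes the set of words in $\WW$ that begin with $v$, then
\[
\sqrt T\sum_{w\in\WW_v}p(w)\le C_m\,\pi_m(v).
\]
\end{lemma}

\begin{proof}
Choose $r_m$ so that $r_m+\frac12k^{2-\ep}\ge m^{2+\ep}+k$ for all $k\ge m$. For $r\in[r_m,r_m+1]$, let $W'_s:=r+W_s-W_{s_m}$ for $s\ge s_m$. If $(\lfloor G_k\rfloor)_{m<k\le K}\in\WW$, then $W'_{s_k}\ge\frac12k^{2-\ep}$ for $m\le k\le K$.

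A Brownian bridge of duration $\ell$ between heights $a,a'>0$ avoids zero with probability $1-e^{-2aa'/\ell}$. So, given such values at the times $s_k$, the path $W'$ is positive on $[s_m,s_K]$ with probability at least $\prod_k(1-e^{-ck^{1-2\ep}})>0$. Let $A_v$ be the event that $\lfloor G_k\rfloor=v_k$ for $m<k\le n$. Using the reflection principle on $[s_n,s_K]$ and $s_K-s_n\ge cT$, we get
\[
\sum_{w\in\WW_v}p(w)\le C\,P\bigl(A_v,\ W'>0\text{ on }[s_m,s_K]\bigr)\le\frac C{\sqrt T}\,E\bigl(W'_{s_n};\,A_v,\ W'>0\text{ on }[s_m,s_n]\bigr).
\]
The Bessel process is the Doob transform of Brownian motion killed at zero. So the last expectation equals $r$ times the conditional probability, given $R_{s_m}=r$, that the rounded increments of $R$ begin with $v$. The density of $R_{s_m}$ is bounded below on $[r_m,r_m+1]$, and averaging over $r$ gives the claim.
\end{proof}

For $x,z\in S$, define
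\[
u=u(x,z):=\lfloor T\wedge L(x,z)\rfloor,\qquad j=j(x,z):=\lfloor u^{1/4}\rfloor,\qquad \bP_{x,z}:=e^{\beta h(x)+\beta h(z)-2dT}\,\bP .
\]
By \eqref{e:regular}, the pairs with a given value of $u$ have $\lambda\otimes\lambda$-measure at most $Ce^{-du}$.

\begin{lemma}\label{l:two}
Let $w,w'\in\WW$ and $A:=\{\xi(x)=w,\ \xi(z)=w'\}$. If $j<m$, then $\bP_{x,z}(A)\le C_m\,p(w)p(w')$. If $j\ge m$, then for all $a\in\R$,
\[
\bP_{x,z}\bigl(A,\ Y_u(x)\ge a\bigr)\le\exp\bigl\{du-\beta a+Cj^{1+2\ep}\bigr\}\,p(w)p(w').
\]
\end{lemma}

\begin{proof}
Let $j\ge m$. Since $1_{\{Y_u(x)\ge a\}}\le e^{\beta Y_u(x)-\beta a}$, the left side is at most
\[
e^{2du-2dT-\beta a}\,\E(e^{\beta U};A),\qquad\text{where } U:=h(x)+h(z)-h_u(x).
\]
By \eqref{e:cov} and \eqref{e:cov2}, $U$ has mean $O(1)$ and variance $2T-u+O(1)$. Hence
\[
e^{2du-2dT-\beta a}\,\E e^{\beta U}\le Ce^{du-\beta a}.
\]
For $u\le s,t\le T$, both $h_t(x)$ and $h_t(z)$ have covariance $t+O(1)$ with $U$, and $\Cov(h_s(x),h_t(z))=u+O(1)$. Consider the increments $\Delta_i(x)$ and $\Delta_i(z)$ for $j+2\le i\le K$, under the law weighted by $e^{\beta U}$. They have means $O(1)$ and variances $\ell_i+O(1)$, and all their other covariances are $O(1)$. By Lemma~\ref{l:dom}, the weighted probability of $A$ is at most $C\prod_{i=j+2}^Kp_i(w_i)p_i(w_i')$. By \eqref{e:entropy}, restoring the factors with $i\le j+1$ costs at most $e^{Cj^{1+2\ep}}$.

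If $j<m$, use $U:=h(x)+h(z)$ instead. Then $e^{-2dT}\E e^{\beta U}\le Ce^{2dm^4}$. For $m^4\le t\le T$, both $h_t(x)$ and $h_t(z)$ have covariance $t+u+O(1)$ with $U$. So the same argument applies to all increments with $m<i\le K$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:word}]
If $x\in\GG_m$ and $j(x,z)=j\ge m$, then $Y_u(x)\ge j^{2-\ep}-j^{3/2+\ep}$. At most $Cj^3$ values of $u$ correspond to a given $j$. Integrating Lemma~\ref{l:two} over $x$ and $z$ therefore gives, for $w\in\WW$,
\begin{align*}
\E\bigl[Z_N(\GG_m\cap\{\xi=w\})^2\bigr]&\le T\,p(w)^2\Bigl(C_m+C\sum_{j\ge m}j^3e^{-\beta j^{2-\ep}+Cj^{3/2+\ep}}\Bigr)\\
&\le C_mT\,p(w)^2 .
\end{align*}
By the triangle inequality in $L^2(\bP)$, the mass in the statement has norm at most $C_m\sqrt T\sum_{w\in\WW_v}p(w)$. Lemma~\ref{l:bessel} now gives the claim.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:mass}]
Two points $x,z$ in the same cube of $\QQ_{k^4}$ have $L(x,z)\ge k^4-C$. If $m_0$ is large, this gives $j=j(x,z)\ge k-1\ge m$. Suppose also that $x\in\GG_m$ and $y_i(x)\ge a$ for $k\le i\le k^*$. By \eqref{e:G1} and \eqref{e:star}, the same inequality holds for $k^*<i\le K$. Using \eqref{e:G2}, which also takes care of the case $j=k-1$, we get
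\[
Y_u(x)\ge\max\{a,j^{2-\ep}\}-2j^{3/2+\ep}.
\]
Apply Lemma~\ref{l:two}, sum over $w,w'\in\WW$ and integrate over $x$ and $z$. Lemma~\ref{l:bessel} with the empty word gives $\sqrt T\sum_{w\in\WW}p(w)\le C_m$; for $K<2m$ this is trivial. The expectation in the statement is thus at most
\[
C_m\sum_{j\ge k-1}\exp\bigl\{-\beta\max\{a,j^{2-\ep}\}+Cj^{3/2+\ep}\bigr\}.
\]
By \eqref{e:star}, the terms with $j\le k^*$ add up to at most $k^*e^{-\beta a+Ck^{1.59}}\le Ce^{-\beta a+k^{8/5}}$. The remaining terms add up to at most $Ce^{-\beta k^{2.08}/2}\le Ce^{-\beta a}$.
\end{proof}

\end{document}
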